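\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Non-uniqueness via Dehn twists]{Non-uniqueness of high distance Heegaard splittings via Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jesse Johnson proved that Hartshorn's bound on Hempel distance is attained, and that a manifold with a Heegaard splitting of genus $g$ and even distance $d \geq 4$ can have a second Heegaard splitting, of genus $\frac{1}{2}d + g - 1$, that is not a stabilization of the first. We give a short proof of both theorems. A single non-orientable surface, built by band moves and Dehn twists, yields both the incompressible surface and the second Heegaard surface.
\end{abstract}

\maketitle

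A \textit{Heegaard splitting} presents a closed, connected, orientable three-manifold $M$ as two handlebodies glued along their common boundary $\Sigma$. Its \textit{distance} $d(\Sigma)$, defined by Hempel~\cite{Hempel}, records how far apart the disks of the two handlebodies lie in the curve complex of $\Sigma$.

High distance excludes other surfaces of low genus. By a theorem of Hartshorn~\cite{Hartshorn}, no incompressible surface in $M$ has genus below $\frac{1}{2}d(\Sigma)$. Johnson~\cite{Johnson} showed that this cannot be improved.

\begin{Thm}[Johnson]
\label{thm:main1}
Let $g \geq 2$ and let $d \geq 2$ be even. Some closed, connected, orientable three-manifold contains both a genus $g$ Heegaard surface $\Sigma$ with $d(\Sigma) = d$ and a closed, embedded, two-sided, separating, incompressible surface of genus $\frac{1}{2}d$.
\end{Thm}

Scharlemann-Tomova~\cite{ST} proved that a Heegaard surface of genus below $\frac{1}{2}d(\Sigma)$ is isotopic to $\Sigma$ or to a stabilization of it. Johnson's second theorem shows that the restriction on genus is needed, however high the distance.

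\begin{Thm}[Johnson]
\label{thm:main2}
Let $g \geq 2$ and let $d \geq 4$ be even. Some closed, connected, orientable three-manifold contains both a genus $g$ Heegaard surface $\Sigma$ with $d(\Sigma) = d$ and a Heegaard surface $S$ of genus $\frac{1}{2}d + g - 1$ that is not a stabilization of $\Sigma$.
\end{Thm}

The proofs in~\cite{Johnson} start from a path in the curve complex with many large subsurface projections. They then choose four handlebody fillings, follow compressing disks through a stack of product blocks, and make a further analysis of disks near a ``flipped square''. The proof below replaces these steps with one induction, which keeps track of one loop. Beyond textbook material on surfaces and handlebodies, it uses the basic properties of annular projection and, for Theorem~\ref{thm:main1}, Casson-Gordon's version of Haken's Lemma. It uses no result from~\cite{Johnson}.

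Section~\ref{sect:intuition} describes the idea and its sources. We estimate the effect of Dehn twists on distance in Section~\ref{sect:twist}, and use the estimate to extend geodesics in Section~\ref{sect:geodesics}. Section~\ref{sect:busting} gives ways of recognizing a loop that meets every disk of a handlebody, and Section~\ref{sect:onesided} contains the induction. We build the manifolds in Section~\ref{sect:splittings} and prove both Theorems in Section~\ref{sect:alternate}.

\section{Background and intuition}
\label{sect:intuition}

Write $d = 2n$. Start with a M\"obius band in a genus $g$ handlebody $V$ and attach $n-1$ bands to it, one at a time, in a collar of $\partial V$. The result is a non-orientable surface $K$ bounded by a loop $a$. Each band can move the boundary loop a distance two in the curve complex, and it adds a one-handle to the exterior $B$ of $K$. Thus $B$ is a handlebody of genus $n + g - 1$.

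Now glue a second handlebody to $V$. If $a$ is primitive in it, then $\partial B$ is a Heegaard surface. If instead $a$ bounds a M\"obius band in it, then $K$ closes up to a one-sided surface whose double has genus $n$. These are the two alternate surfaces. To control them, we carry along a loop $k$ that lies in both $\partial V$ and $\partial B$, is far from the disks of $V$, and meets every disk of $B$. Twisting along $k$ makes the distance of $\partial V$ equal to $2n$ and, at the same time, makes $\partial B$ strongly irreducible.

The plan of building the alternate surface along a geodesic in the curve complex is Johnson's. The frontier of a neighborhood of $K$ is a flat surface of the kind he considers, although it comes from a path that his strictness condition excludes. The band moves are those that Bredon-Wood~\cite{BW} used in lens spaces. Obtaining strong irreducibility by twisting along a loop that meets every disk is an idea of Casson-Gordon (see the appendix to~\cite{MoS}), which Yoshizawa~\cite{Yoshizawa} extended to higher distance. Other splittings with prescribed distance were found by Ido-Jang-Kobayashi~\cite{IJK} and Qiu-Zou-Guo~\cite{QZG}.

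\section{Distance and Dehn twists}
\label{sect:twist}

Let $\Sigma$ be a closed, connected, orientable surface of genus at least two. A \textit{loop} is an essential simple closed curve, usually taken up to isotopy. Two loops are \textit{disjoint} if they have disjoint representatives, and otherwise they \textit{cross}. In particular a loop is disjoint from itself. Loops are the vertices of the curve complex, and distinct disjoint loops span an edge. We write $d(X,Y)$ for the length of a shortest edge path between loops, or sets of loops, $X$ and $Y$.

A \textit{meridian} of a handlebody $H$ is a loop in $\partial H$ that bounds a disk in $H$, called a \textit{meridian disk}. When measuring distances we let $H$ stand for its set of meridians. The distance of a splitting $H^- \cup_\Sigma H^+$ is then $d(\Sigma) = d(H^-,H^+)$, and the splitting is \textit{strongly irreducible} if $d(\Sigma) \geq 2$.

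\begin{Def}
A loop $k \subset \partial H$ is \textit{disk-busting} in $H$ if it crosses every meridian, that is, if $d(H,k) \geq 2$.
\end{Def}

We recall annular projection from~\cite[Section 2.4]{MM2}. Give $\Sigma$ a hyperbolic metric, and compactify the annular cover corresponding to a loop $k$. The arcs that join its two boundary circles, up to homotopy fixing endpoints, are the vertices of a graph in which arcs with disjoint interiors are adjacent. Two arcs with $j$ interior intersections are at distance at most $j+1$. For loops $x, y$ that cross $k$, let $d_k(x,y)$ be the diameter of the set of their lifts in this graph. Then $d_k$ satisfies the triangle inequality, and $d_k(x,y) \leq 1$ if $x$ and $y$ are disjoint. The Dehn twist $\tau_k$ preserves $d_k$, and $d_k(x,\tau_k^p x) \to \infty$ as $|p| \to \infty$.

The next Lemma is a weak form of Theorem 10.1 of Masur-Schleimer~\cite{MaS}. As we need no explicit bound, it has a short proof.

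\begin{Lem}
\label{lem:bounded}
If $k$ is disk-busting in $H$, then $d_k$ is bounded on the meridians of $H$.
\end{Lem}

\begin{proof}
Make all loops geodesic. Let $E$ be a meridian disk that minimizes $m = |\partial E \cap k| \geq 1$. Let $Z$ be an annular neighborhood of $k$ that meets $\partial E$ in $m$ spanning arcs. A geodesic that crosses $k$ at a small angle follows $k$ for a long time in both directions. So there is a $\theta > 0$ with the following property: a geodesic that crosses $k$ at a point $q$, at an angle less than $\theta$, crosses $\partial E$ on both sides of $q$ before it reaches $\partial Z$.

We claim that the boundary of each meridian disk $D$ crosses $k$ somewhere at an angle of at least $\theta$. This is clear if $\partial D$ does not cross $\partial E$. Otherwise arrange that $D \cap E$ consists of arcs, and let $w \subset \partial D$ be the arc cut off by an outermost one. The interior of $w$ misses $\partial E$, and its ends divide $\partial E$ into arcs $e_1$, $e_2$. Both curves $w \cup e_i$ bound disks in $H$, and both are essential because geodesics form no bigons. If $w$ missed $k$ or a component of $\partial Z$, then one of these two meridians would meet that copy of $k$ in at most $\frac{1}{2}m < m$ points. Hence $w$ meets both $k$ and $\partial Z$. By the choice of $\theta$, it meets $k$ at an angle of at least $\theta$, which proves the claim.

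In the hyperbolic plane, a geodesic that crosses a lift of $k$ at an angle of at least $\theta$ projects orthogonally to an interval of bounded length in that lift. So the images of any two such geodesics in the annular cover meet a bounded number of times, and the Lemma follows.
\end{proof}

The following consequence is a non-quantitative form of the estimates of Casson-Gordon and Yoshizawa~\cite{Yoshizawa}.

\begin{Lem}
\label{lem:twist}
Let each of $X$, $Y$ be either a loop that crosses $k$, or the set of meridians of a handlebody bounded by $\Sigma$ in which $k$ is disk-busting. Fix $L > 0$. Whenever $|p|$ is large enough,
\begin{enumerate}
\item every path of length at most $L$ from $X$ to $\tau_k^p Y$ has a vertex disjoint from $k$, and
\item $d(X,\tau_k^p Y) \geq d(X,k) + d(k,Y) - 2$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:bounded}, $d_k$ is bounded on $X \cup Y$. So for large $|p|$ we have $d_k(x,\tau_k^p y) > L+1$ for all $x \in X$ and $y \in Y$. The ends of a path of length at most $L$ whose vertices all cross $k$ are at $d_k$-distance at most $L+1$. This proves (1).

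For (2), apply (1) with $L = d(X,k) + d(k,Y)$, and note that $d(k,\tau_k^p Y) = d(k,Y)$. A shortest path from $X$ to $\tau_k^p Y$ has length at most $L$, so it passes within distance one of $k$. Its length is therefore at least $L - 2$.
\end{proof}

In particular, if $k$ is disk-busting in $H$ and $c$ crosses $k$, then $\tau_k^p c$ is disk-busting in $H$ for all large $|p|$.

\section{Extending geodesics}
\label{sect:geodesics}

For a non-separating loop $a \subset \Sigma$, let $N(a)$ be a closed annular neighborhood of $a$ and let $F_a$ be the closure of its complement.

\begin{Def}
A loop \textit{encloses} the non-separating loop $a$ if it bounds a once-punctured torus containing $a$.
\end{Def}

If $u$ encloses $a$ and $u'$ encloses $a'$ then, by the classification of surfaces, some homeomorphism takes $(a,u)$ to $(a',u')$. Moreover each $u$ that encloses $a$ has a \textit{partner}, by which we mean a loop $v$ that encloses $a$, such that $u$ and $v$ fill $F_a$. For example, the image of $u$ under a high power of a pseudo-Anosov map of $F_a$ is a partner (see~\cite{MM1}). Partners cross, and $a$ is the only loop of $\Sigma$ disjoint from both.

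It is known that a geodesic can be extended past a non-separating loop~\cite{Schleimer, IJK}. The version that we need follows from Lemma~\ref{lem:twist}.

\begin{Lem}
\label{lem:extend}
If $a$ is non-separating and $x$ crosses $a$, then some loop $u$ enclosing $a$ satisfies $d(x,u) = d(x,a) + 1$.
\end{Lem}

\begin{proof}
Among the loops that enclose $a$, choose $u$ to maximize $r = d(x,u)$, and let $v$ be a partner of $u$. Certainly $r \leq d(x,a)+1$. Since $x$ crosses $u$ or $v$, we have $r \geq 2$, so $x$ crosses $u$.

The loop $v' = \tau_u^p v$ is also a partner of $u$, so there is a path $x = x_0,\ldots,x_s = v'$ with $s \leq r$. For large $p$, Lemma~\ref{lem:twist}(1) gives a vertex $x_i$ that is disjoint from $u$. Then $i \geq r-1$ because $d(x,u) = r$, and $i < s$ because $v'$ crosses $u$. Thus $i = r-1 = s-1$. So $x_{r-1}$ is disjoint from both $u$ and $v'$, and must be $a$. Hence $d(x,a) \leq r-1$.
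\end{proof}

\section{Disk-busting loops}
\label{sect:busting}

A loop $a$ in the boundary of a genus $g$ handlebody is \textit{primitive} if it meets some meridian exactly once. The handlebody is then obtained from the solid torus $N(a) \times [0,1]$ by attaching $g-1$ one-handles away from $N(a) \times \{0\} = N(a)$. In particular, if $g \geq 2$ then $a$ is disjoint from a meridian.

For an interval bundle over a surface, the part of the boundary that lies over the boundary of the surface is \textit{vertical} and the rest is \textit{horizontal}. The orientable interval bundle over a compact, connected, non-orientable surface with boundary is a handlebody. Its horizontal boundary is a connected double cover of the surface, and so is $\pi_1$-injective.

\begin{Lem}
\label{lem:W}
For each $g \geq 2$ there is a genus $g$ handlebody $W$ with a primitive loop $a_0$ and a disk-busting loop $k_0$ that encloses $a_0$.
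\end{Lem}

\begin{proof}
Let $W$ be the orientable interval bundle over a non-orientable surface $R$ with one boundary component and $\chi(R) = 1-g$. The core $u$ of the vertical boundary is disk-busting, because the horizontal boundary is $\pi_1$-injective. Since $g \geq 2$, the surface $R$ contains a two-sided, non-separating curve, and hence also a properly embedded arc that crosses this curve once. Let $a_0$ be a lift of the curve to the horizontal boundary. It meets the vertical disk over the arc once, so it is primitive.

The loop $u$ is disjoint from $a_0$, and $u \neq a_0$ since $a_0$ is not disk-busting. So in any pair of partners enclosing $a_0$, one loop $v$ crosses $u$. By Lemma~\ref{lem:twist}, we may take $k_0 = \tau_u^p v$ with $p$ large.
\end{proof}

Fix $g$, $W$, $a_0$ and $k_0$ for the rest of the paper. Let $K$ be a compact, connected, non-orientable surface with one boundary component, and let $A$ be the orientable interval bundle over $K$. Define $W_K = W \cup A$ by gluing the vertical boundary of $A$ to $N(a_0)$.

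\begin{Lem}
\label{lem:cap}
The manifold $W_K$ is a handlebody in which $k_0$ is disk-busting.
\end{Lem}

\begin{proof}
Since $a_0$ is primitive, $W_K$ is $A$ with $g-1$ one-handles attached, so it is a handlebody. Suppose that some meridian disk misses $k_0$. Choose such a disk $D$ to meet the annulus $Z = N(a_0)$ in as few components as possible.

The annulus $Z$ is incompressible in both $W$ and $A$, so an innermost disk argument shows that $D \cap Z$ contains no circles. Suppose that some arc of $D \cap Z$ is inessential in $Z$. Boundary compressing $D$ along an outermost such arc gives two disks that miss $k_0$ and meet $Z$ in fewer components, and one of them is essential. Thus every component of $D \cap Z$ is a spanning arc of $Z$.

If there are such arcs, an outermost one in $D$ cuts off a disk in $W$ or $A$ whose boundary crosses $a_0$ once. This disk is not in $A$, where $a_0 = \partial K$ is zero in homology mod $2$. If there are no arcs then $D$ itself lies in $W$, since the horizontal boundary of $A$ is $\pi_1$-injective. Either way we have found a meridian disk of $W$ that misses $k_0$, a contradiction.
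\end{proof}

We also need to pass disk-busting loops across a one-handle. Let $E$ be a non-separating meridian disk of a handlebody $B'$. Cutting along $E$ gives a handlebody $B$ with two copies $E_+$, $E_-$ of $E$ in its boundary, and it cuts a loop $k'$ that meets $E$ transversely into arcs. Call one of these arcs \textit{returning} if both of its ends lie on the same disk $E_\pm$. Joining the ends across that disk gives a simple closed curve in $\partial B$, the \textit{completion} of the arc. The following argument is in the spirit of Whitehead's cut vertex lemma~\cite{Whitehead}.

\begin{Lem}
\label{lem:handle}
Suppose that $k'$ has a returning arc at each of $E_+$ and $E_-$, and that the completion of every returning arc is a disk-busting loop in $B$. Then $k'$ is disk-busting in $B'$.
\end{Lem}

\begin{proof}
Suppose not. Among the meridian disks of $B'$ that miss $k'$, choose $D$ to minimize $|\partial D \cap \partial E|$, and remove any circles from $D \cap E$. Let $D_0 = D$ if $D$ misses $E$, and otherwise let $D_0$ be an outermost disk cut from $D$ by $E$. Then $D_0$ is properly embedded in $B$ and misses one of the disks $E_\pm$, say $E_-$.

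Let $c$ be the completion of a returning arc at $E_-$. The curve $\partial D_0$ misses the disk-busting loop $c$, so it bounds a disk $\Delta \subset \partial B$. The connected set $c \cup E_-$ misses $\partial \Delta$ and contains an essential loop, so it lies outside $\Delta$.

If $D_0 = D$, the same reasoning puts $E_+$ outside $\Delta$. Then $\partial D$ is trivial in $\partial B'$, a contradiction. Otherwise $\partial D_0$ meets $E_+$ in one arc, and the closure of $\Delta \setminus E_+$ is a bigon between $\partial D$ and $\partial E$. An arc of $k'$ in this bigon would be a returning arc whose completion lies in $\Delta$ and so is trivial. Therefore the bigon misses $k'$, and pushing $D$ across it reduces $|\partial D \cap \partial E|$, again a contradiction.
\end{proof}

\section{One-sided surfaces}
\label{sect:onesided}

Let $K$ be a connected, non-orientable surface, properly embedded in a handlebody $V$, whose boundary is a non-separating loop $a$. A regular neighborhood $A$ of $K$ is an interval bundle with vertical boundary $N(a)$. The \textit{exterior} $B$ of $K$ is the closure of $V \setminus A$.

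The surface $\partial B$ is the union of $F_a$ and the horizontal boundary of $A$. Both pieces are connected, so each curve of $\partial F_a$ is non-separating in $\partial B$, as it is in $\partial V$. It follows that two loops of $F_a$ cross in $\partial B$ exactly when they cross in $\partial V$.

\begin{Lem}
\label{lem:main}
For each $n \geq 1$ there are $V$, $K$, $a$ as above, with $V$ of genus $g$ and $\chi(K) = 1-n$, and a loop $k \subset F_a$ enclosing $a$, such that
\begin{enumerate}
\item $d(V,a) \leq 2n-1$ and $d(V,k) \geq 2n$, and
\item the exterior $B$ is a handlebody of genus $n+g-1$ in which $k$ is disk-busting.
\end{enumerate}
\end{Lem}

\begin{proof}
We use induction on $n$. Let $U$ be the orientable interval bundle over a M\"obius band, and form $V_1 = W \cup U$ as in Lemma~\ref{lem:cap}. The vertical and horizontal boundaries of the solid torus $U$ are isotopic annuli in $\partial U$. Hence the core $a_1$ of the horizontal annulus also bounds a M\"obius band $K_1 \subset U$, and $U$ is a regular neighborhood of $K_1$ in $V_1$. The exterior of $K_1$ is $W$. The loop $k_0$ encloses $a_1$, and it is disk-busting in both $W$ and $V_1$ by Lemmas~\ref{lem:W} and~\ref{lem:cap}. A meridian of $W$ that misses $a_0$ is a meridian of $V_1$ that misses $a_1$. This settles the case $n = 1$.

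Now suppose that $V$, $K$, $a$, $k$ satisfy the Lemma for $n$, and let $\Sigma = \partial V$.

\medskip
\noindent\textit{Choosing a band.} Let $\beta \subset \Sigma$ be a band whose two ends are attached to opposite sides of $a$. A regular neighborhood $T$ of $a \cup \beta$ is a once-punctured torus. Surgery on $a$ along $\beta$ gives a single loop $a' \subset T$, which runs along both sides of $\beta$ in the same direction. So $a'$ has algebraic intersection number $\pm 2$ with $a$. It is therefore non-separating, and $d(a,a') = 2$ since both loops miss $\partial T$.

By Lemma~\ref{lem:extend}, some loop $u$ enclosing $a$ has $d(u,a') = 3$. Moving $\beta$ by a homeomorphism that takes $(a,u)$ to $(a,k)$, we may assume that $d(k,a') = 3$. By Lemma~\ref{lem:extend} again, there is a loop $k'$ enclosing $a'$ with $d(k,k') = 4$.

Let $G$ be the closure of $\Sigma \setminus T$, so that $G \subset F_a \cap F_{a'}$. Let $\alpha$ be an arc in the pair of pants $T \cap F_{a'}$ that joins the two curves of $\partial F_{a'}$. Cutting $F_{a'}$ along $\alpha$ leaves $G$ together with a collar of its boundary. Isotope $k'$ in $F_{a'}$ to meet $\alpha$ minimally.

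The loop $k'$ does meet $\alpha$, for otherwise it could be isotoped into $G$ and $k,a,k'$ would be a path. Since $k'$ separates and both ends of $\alpha$ lie on the same side of it, $k'$ crosses $\alpha$ in both directions. So on each side of $\alpha$ there is an arc of $k' \setminus \alpha$ that leaves from and returns to that side. Close up each of these returning arcs along $\alpha$, and push the resulting curves into $G$ to obtain $c_1,\ldots,c_j$. They are essential because $k'$ and $\alpha$ form no bigon. Each $c_i$ is disjoint from $a'$ and $d(k,a') = 3$, so each $c_i$ crosses $k$.

\medskip
\noindent\textit{Twisting the band.} Apply Lemma~\ref{lem:twist}(2) to the loops $c_i$ in $\partial B$, and to $k'$ in $\Sigma$. For large $p$, every $\tau_k^p c_i$ is disk-busting in $B$, and
$$d(V,\tau_k^p k') \geq 2n + 4 - 2 = 2n+2.$$
The twist is supported in $F_a$, so we may replace $\beta$, and everything constructed from it, by its image under $\tau_k^p$. Then every $c_i$ is disk-busting in $B$, while $d(V,k') \geq 2n+2$ and $d(V,a') \leq d(V,a) + 2 \leq 2n+1$.

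\medskip
\noindent\textit{Attaching the band.} Add a collar to $V$ to form $V' = V \cup (\Sigma \times [0,3])$, and identify $\partial V'$ with $\Sigma$. The meridians are unchanged, so (1) holds for $V'$, $a'$, $k'$ and $n+1$. The surface
$$K' = K \cup (a \times [0,\tfrac32]) \cup (\beta \times \{\tfrac32\}) \cup (a' \times [\tfrac32,3])$$
is non-orientable, with $\partial K' = a'$ and $\chi(K') = \chi(K) - 1$. It has a regular neighborhood that meets the collar in the union of $N(a) \times [0,1]$, $T \times [1,2]$ and $N(a') \times [2,3]$. Its exterior is thus
$$B' = B \cup (F_a \times [0,1]) \cup (G \times [1,2]) \cup (F_{a'} \times [2,3]).$$
Cutting $B'$ along the disk $E = \alpha \times [2,3]$ leaves $B$ with collars added over $F_a$ and $G$. This is a copy of $B$, so $B'$ is a handlebody of genus $n+g$. Collapsing the collars takes the completions of the returning arcs of $k'$ to the loops $c_i \subset \partial B$. By Lemma~\ref{lem:handle}, $k'$ is disk-busting in $B'$, which gives (2).
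\end{proof}

\section{Constructing the Heegaard splittings}
\label{sect:splittings}

Fix $n \geq 1$ and take $V = A \cup B$, $K$, $a$ and $k$ from Lemma~\ref{lem:main}. Let $V_1 = W \cup U$ be the handlebody from the first step of its proof. Each of $\partial W$ and $\partial V_1$ is the union of $F_{a_0}$ and an annulus.

Choose a homeomorphism $\phi : F_{a_0} \to F_a$ that takes $k_0$ to $k$. For an integer $p$, extend $\tau_k^p \circ \phi$ over the annuli and use it as the gluing map for two closed, orientable manifolds
$$M_1 = V \cup V_1 \qquad \text{and} \qquad M_2 = V \cup W.$$
In each of them, $\Sigma = \partial V$ is a Heegaard surface of genus $g$.

\begin{Lem}
\label{lem:distance}
For large $p$, we have $d(\Sigma) = 2n$ in both $M_1$ and $M_2$.
\end{Lem}

\begin{proof}
Let $H$ be $V_1$ or $W$. The loop $a$ is disjoint from a meridian of $H$, so $d(\Sigma) \leq d(V,a) + 1 \leq 2n$. The loop $k$ is disk-busting in $H$ and $d(V,k) \geq 2n$, so Lemma~\ref{lem:twist}(2) gives $d(\Sigma) \geq 2n + 2 - 2$.
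\end{proof}

\begin{Lem}
\label{lem:second}
For large $p$, the surface $S = \partial B$ is a strongly irreducible Heegaard surface for $M_2$, of genus $n+g-1$.
\end{Lem}

\begin{proof}
One side of $S$ is the handlebody $B$, of genus $n+g-1$. The other side is $W \cup A = W_K$, which is a handlebody by Lemma~\ref{lem:cap}. The loop $k$ lies in $F_a \subset S$, and it is disk-busting on both sides by Lemmas~\ref{lem:cap} and~\ref{lem:main}. Changing $p$ changes the gluing of $W_K$ to $B$ by a power of the twist along $k$. So Lemma~\ref{lem:twist}(2), applied in $S$, gives $d(S) \geq 2$ for large $p$.
\end{proof}

\section{The alternate surfaces}
\label{sect:alternate}

Fix a value of $p$ for which Lemmas~\ref{lem:distance} and~\ref{lem:second} both hold. Recall that a \textit{compression body} is obtained from the product of a closed surface and an interval by attaching one-handles to one side. We will use the following standard consequence of~\cite[Lemma 1.1]{CG}.

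\begin{Lem}[Casson-Gordon]
\label{lem:cg}
Suppose that a closed surface splits a compact, orientable three-manifold $Y$ into a handlebody $B$ and a compression body $C$ that is not a product. If $\partial Y$ is compressible in $Y$, then there are disjoint compressing disks for the splitting surface, one in $B$ and one in $C$.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $n = \frac{1}{2}d$. By Lemma~\ref{lem:distance}, $\Sigma \subset M_1$ has distance $d$. The surface $K \subset V$ and the M\"obius band $K_1 \subset V_1$ have the same boundary. Their union is a closed, non-orientable surface $\widehat K$ with $\chi(\widehat K) = 1-n$ and regular neighborhood $A \cup U$. The boundary $Q$ of this neighborhood is the orientable double cover of $\widehat K$. It is a connected, two-sided, separating surface of genus $n$. It is $\pi_1$-injective in $A \cup U$, so it does not compress to that side.

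The other side of $Q$ is $Y = B \cup_{F_a} W$. The same manifold $Y$ appears in $M_2$, as the closure of $M_2 \setminus A$. There, enlarge $Y$ by a collar of $\partial A$ in $A$. The surface $S$ splits the enlarged manifold into $B$ and the union $C$ of $W$ with the collar. Since $a_0$ is primitive in $W$, the manifold $C$ is the collar with $g-1 \geq 1$ one-handles attached, so it is a compression body that is not a product. Every compressing disk for $S$ in $C$ is a meridian disk of $W_K$, and by Lemma~\ref{lem:second} it meets every meridian disk of $B$. By Lemma~\ref{lem:cg}, $\partial Y$ is incompressible in $Y$. Hence $Q$ is incompressible in $M_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $n = \frac{1}{2}d \geq 2$. By Lemmas~\ref{lem:distance} and~\ref{lem:second}, the manifold $M_2$ has a genus $g$ Heegaard surface $\Sigma$ of distance $d$, and a strongly irreducible Heegaard surface $S$ of genus $\frac{1}{2}d + g - 1$. This genus exceeds $g$, so $S$ is not isotopic to $\Sigma$. A stabilized Heegaard surface of genus at least two has distance zero, so $S$ is not a stabilization of $\Sigma$.
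\end{proof}

\end{document}
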